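# Descent polynomials of decks with repeated cards: two-label hardness, optimal normal approximation, and a computational threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conger and Viswanath proved that the descent polynomial of a pair of decks is #P-complete to compute with four card labels, and conjectured that two labels suffice. They also proved a normal approximation when all labels are equally frequent and the variance is large. We prove their conjecture. We prove a normal approximation for all pairs of decks with the optimal error $O(1/\sigma)$, together with a local limit theorem with relative error. Finally, we locate the point at which riffle-shuffle transition probabilities for $n$ cards become approximable. After $\lfloor\log_2 n\rfloor-2$ shuffles they are NP-hard to approximate within any factor. After $\log_2 n+9$ or more shuffles they admit a fully polynomial randomized approximation scheme.

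## 1. Introduction

A deck is a word, and its letters are called labels. Let $D$ be a deck of $n$ cards and $D'$ a rearrangement of it. Put
$$\Omega=\{\pi\in S_n: D'(\pi(i))=D(i)\text{ for all }i\},\qquad X_i=\mathbf 1\{\pi(i)>\pi(i+1)\},\qquad W=\sum_{i<n}X_i .$$
Let $N_d$ be the number of $\pi\in\Omega$ with $W=d$. The *descent polynomial* is $\sum_d N_dx^d$. We write $\mathbb P$ and $\mathbb E$ for the uniform measure on $\Omega$, and set $\mu=\mathbb EW$ and $\sigma^2=\operatorname{Var}W$.

By Bayer and Diaconis [BD], $k$ Gilbert–Shannon–Reeds riffle shuffles amount to one $a$-shuffle with $a=2^k$, and an $a$-shuffle takes $D$ to $D'$ with probability
$$P_a=a^{-n}\sum_d N_d\binom{a+n-d-1}{n}. \tag{1}$$
The problem MIN CUTS asks whether some $\pi\in\Omega$ has at most $d$ descents, or equivalently whether $P_{d+1}>0$.

Throughout, $\Phi$ and $\varphi$ are the standard normal distribution function and density. The positive constants $c,C$, and those implied by $O(\cdot)$, are absolute and may change from line to line.

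### Previous results

The main theorems of Conger and Viswanath [CV] are the following.

* **Hardness** [CV, §4]. MIN CUTS is NP-complete, and the descent polynomial is #P-complete, with four labels. They conjecture #P-completeness with two labels.
* **Normal approximation** [CV, Theorem 6.5]. If all labels occur equally often and $\sigma>7^{2/3}(6\mu)^{1/3}$, then
$$\sup_x\Big|\mathbb P\Big(\frac{W-\mu}{\sigma}\le x\Big)-\Phi(x)\Big|\le C\Big(\frac1\sigma+\frac\mu{\sigma^3}+\frac\mu{\sigma^4}+\frac{\sqrt n}{\sigma^2}\Big). \tag{2}$$

When $\mu$ is of order $n$, the bound (2) tends to zero only if $\sigma\gg n^{1/3}$. It gives no asymptotics for individual coefficients.

To my knowledge these remain the best results for general pairs of decks. Related work falls into three groups.

* Deciding whether a word is an interleaving of *prescribed* packets is NP-complete [Ma, WH], even over two letters [AP]. In MIN CUTS the packets are not prescribed.
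* Normal approximations for descents are known for other ensembles, such as multiset permutations [CV3] and parabolic double cosets [Pa]. For a general generating polynomial of degree $n$, a fixed zero-free disc about $1$ gives error $O(\log n/\sigma)$, and the logarithm cannot be removed in that generality [MS].
* $P_a$ is efficiently computable if equal labels are contiguous in one of the two decks [CV2]. For general decks, Conger and Howald [CH] found the first-order term of $P_a$ as $a\to\infty$ with the decks fixed.

### New results

**Theorem 1.** *For decks with two labels:*

(a) *MIN CUTS is NP-complete, and computing $N_d$ is #P-complete.*

(b) *Fix $\varepsilon>0$ and an integer function $a(n)$, computable in time polynomial in $n$, with $n^\varepsilon\le a(n)\le(\frac13-\varepsilon)n$ for large $n$. Deciding whether $P_{a(n)}>0$ is NP-complete.*

(c) *Computing $P_a$ exactly is #P-hard even on inputs with $a\ge400n$.*

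Part (a) proves the conjecture of [CV]. Two labels is optimal, since one label gives the Eulerian polynomial.

For the next theorem, let $I_\alpha$ and $J_\alpha$ be the sets of positions of the label $\alpha$ in $D$ and $D'$, and let $n_\alpha=|I_\alpha|$. For distinct $i,j\in I_\alpha$, let $\Delta_{ij}$ be the change in $W$ when $\pi(i)$ and $\pi(j)$ are exchanged. Put
$$V_r=\sum_\alpha\frac1{n_\alpha}\sum_{\{i,j\}\subseteq I_\alpha}\mathbb P(|\Delta_{ij}|=r).$$

**Theorem 2.** *Let $D,D'$ be any pair of decks with $\sigma>0$.*

(a) *The left side of (2) is at most $C/\sigma$. If $\sigma\ge1$, it is at least $1/(14\sigma)$.*

(b) *Suppose $\sigma\ge C$. Let $d$ be an integer such that $z=(d-\mu)/\sigma$ satisfies $|z|\le c\sigma$. Then*
$$\frac{N_d+N_{d+1}}{2|\Omega|}=\frac{\varphi(z)}\sigma\exp\Big(O\Big(\frac{1+|z|^3}\sigma\Big)\Big), \tag{3}$$
$$\frac{N_d}{|\Omega|}=\frac{\varphi(z)}\sigma\exp\Big(O\Big(\frac{1+|z|^3}\sigma\Big)\Big)\big(1+O(e^{-cV_1})\big). \tag{4}$$

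Part (a) removes both hypotheses of (2) and gives the exact order of the error for every pair of decks with $\sigma\ge1$. As $\sigma\to\infty$, formula (3) has vanishing relative error out to $|z|=o(\sigma^{1/3})$.

A parity correction such as the last factor of (4) is necessary. The decks $D=D'=1,2,1,3,4,3,\dots$ have descent polynomial $(1+x^2)^{n/3}$. For cyclic dealing, the correction is exponentially small in $n$ (see the end of §5).

**Theorem 3.** *Suppose $a\ge400n$ and $0<\varepsilon<1/2$.*

(a) *For arbitrary decks, a randomized algorithm computes $P_a$ within relative error $\varepsilon$, with probability at least $3/4$, in time polynomial in $n$, $1/\varepsilon$ and $\log a$.*

(b) *For decks with $h$ labels, a deterministic algorithm achieves the same accuracy in time $(n/\varepsilon)^{O(\log 2h)}\operatorname{poly}(\log a)$. This is polynomial for fixed $h$.*

A multiplicative approximation decides positivity. So Theorems 1(b) and 3 give the threshold stated in the abstract.

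The constants are not optimized and are too large to be useful for 52 cards. The range $n/3\le a<400n$ is left open, as is hardness when the target is required to be a cyclic dealing pattern.

## 2. Proof of Theorem 1

We pass from three-dimensional matching to a number partition problem by the standard construction of Garey and Johnson [GJ]. Encoding number partitions by interleavings goes back to [WH]. Our encoding also forces the cuts, uses two letters, and preserves the number of solutions up to an explicit factor.

### From matchings to partitions

Take $m$ triples in $[q]^3$, and let $M$ be the number of perfect three-dimensional matchings among them. Deciding whether $M>0$ is NP-complete [Ka]. Computing $M$ is #P-hard, because triples of the form $(i,j,j)$ encode the permanent of a 0–1 matrix [Va].

We may assume that each of the $3q$ elements $u$ lies in $\deg u\ge1$ triples. Create one item for each triple. For each element $u$, create one *principal* item and $\deg u-1$ *spare* items. Give these $p=4m$ items the following digit vectors.

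| Item | Digits | $s$ if principal | $s$ if spare |
|---|---|---|---|
| triple $(i,j,k)$ | $(1,0,0,0,\ q-i,q-j,q-k,\ 0)$ | | |
| first-coordinate element $i$ | $(0,1,0,0,\ i,0,0,\ s)$ | 2 | 0 |
| second-coordinate element $j$ | $(0,0,1,0,\ 0,j,0,\ s)$ | 0 | 1 |
| third-coordinate element $k$ | $(0,0,0,1,\ 0,0,k,\ s)$ | 0 | 1 |

Read the vectors in base $p(q+2)+1$ as positive integers $x_1,\dots,x_p$. Let $T$ have digits $(1,1,1,1,q,q,q,2)$. These integers are polynomially bounded, and $\sum_j x_j=mT$.

No subset sum has carries. So a set of items has sum $T$ exactly when it consists of a triple and one item for each of its three elements, these three being all principal or all spare. In particular, every such set has four members.

In a partition into sets of sum $T$, the triples grouped with principal items form a perfect matching. Given the matching, the spare items of $u$ can be distributed in $(\deg u-1)!$ ways. The number of ordered partitions of $[p]$ into $m$ sets of sum $T$ is therefore
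$$M'=M\cdot m!\prod_u(\deg u-1)!.$$

### From partitions to decks

Choose integers $a\ge p$ and $\ell\ge0$. Define
$$K_j=B^{x_j+1}(AB)^{x_j-1}A\quad(j\le p),\qquad U=B^{T+4}(AB)^{T-4}A^4,$$
and let $K_j$ be empty for $p<j\le a$. Set
$$D=(AAK_1B)(AAK_2B)\cdots(AAK_aB)\,B^\ell,\qquad D'=A^{2a}\,U^m\,B^{a+\ell}.$$
For $j\le p$, the word $K_j$ has $x_j$ letters $A$ and $2x_j$ letters $B$. The word $U$ has $T$ and $2T$ respectively. Hence $D'$ is a rearrangement of $D$, and $n=3mT+3a+\ell$.

**Lemma 4.** *For these decks, $N_d=0$ for $d<a-1$, and*
$$N_{a-1}=M'\cdot\frac{(2a)!}{2^a}\cdot\frac{(a+\ell)!}{(\ell+1)!}\cdot\frac{\big(24\,(T+4)!\,(T-4)!\big)^m}{\prod_{j\le p}(x_j+1)!\,(x_j-1)!}.$$

*Proof.* Suppose $\pi\in\Omega$ has at most $a-1$ descents. Cut $D$ at the descents into at most $a$ pieces. Since $\pi$ increases on each piece, the cards that a piece sends to the prefix $A^{2a}$ of $D'$ form an initial segment of that piece.

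The word $D$ has no factor $AAA$, and its only factors $AA$ are the $a$ displayed ones. To fill the prefix, there must be exactly $a$ pieces, each beginning with a displayed $AA$ and sending it to the prefix.

Thus $\pi$ consists of one of the $(2a)!/2^a$ interleavings of these factors $AA$, together with an interleaving of
$$K_1B,\ \dots,\ K_{a-1}B,\ K_aB^{\ell+1} \tag{5}$$
that spells $U^mB^{a+\ell}$. Conversely, each such pair of interleavings gives a permutation with exactly $a-1$ descents.

Define the height of a word as $\#B-2\#A$. Every prefix of the $j$th word in (5) has positive height, except that the empty prefix and $K_j$ have height zero. Each $U^s$ has height zero. So at the moment when $U^s$ has been spelled, the $j$th word has contributed either nothing or exactly $K_j$.

It follows that the $s$th copy of $U$ is an interleaving of the words $K_j$, $j\in G_s$, for disjoint sets $G_1,\dots,G_m\subseteq[p]$. Comparing lengths gives $\sum_{j\in G_s}x_j=T$. So $(G_1,\dots,G_m)$ is one of the $M'$ ordered partitions.

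Fix such a partition and one of its four-element sets $G$. The initial $B$-runs of its four words have total length $T+4$, so they must fill the initial run of $U$. Afterwards the next letter of each word is $A$. Inductively, each factor $AB$ of $U$ must then come from a single word. The four final letters $A$ can come in any order. The number of interleavings that spell this copy of $U$ is therefore
$$\frac{(T+4)!}{\prod_{j\in G}(x_j+1)!}\cdot\frac{(T-4)!}{\prod_{j\in G}(x_j-1)!}\cdot24.$$
Finally, the suffix $B^{a+\ell}$ can be filled in $(a+\ell)!/(\ell+1)!$ ways. Multiplying gives the formula. ∎

*Proof of Theorem 1.* Membership in NP and #P is clear.

For (a), take $a=p$ and $\ell=0$. Then $M>0$ if and only if some $\pi\in\Omega$ has at most $a-1$ descents. Moreover, $M$ is recovered from $N_{a-1}$ by dividing by a factor computable in polynomial time.

For (b), choose a sufficiently large, polynomially bounded $n$ with $n^\varepsilon\ge p$ and $\varepsilon n\ge mT$. Take $a=a(n)$ and $\ell=n-3mT-3a\ge0$. By (1) and Lemma 4, $a^nP_a=N_{a-1}$, which is positive exactly when $M>0$.

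For (c), use the decks from (a). By (1), $a^nP_a$ is a polynomial in $a$ of degree at most $n$. Its values at $n+1$ integers $a\ge400n$ determine its value at $a=p$, which is $N_{p-1}$. ∎

## 3. A zero-free region and a covariance bound

From now on the decks are arbitrary.

An *interaction* $f$ is a family of functions $f_S:[n]^S\to\mathbb C$, indexed by the nonempty sets $S\subseteq[n]$. Put
$$H_f(\pi)=\sum_Sf_S(\pi|_S),\qquad\|f\|=\max_i\sum_{S\ni i}2^{|S|}\sup|f_S|.$$
A *pinning* $\tau$ is the restriction of an element of $\Omega$ to a subset of $[n]$. The remaining positions are *free*. Write
$$Z_f(\tau)=\sum_{\pi\in\Omega,\ \pi\supseteq\tau}e^{H_f(\pi)},\qquad\langle g\rangle_{f,\tau}=\frac1{Z_f(\tau)}\sum_{\pi\in\Omega,\ \pi\supseteq\tau}g(\pi)e^{H_f(\pi)}.$$

The following induction adapts the method of Barvinok and Soberón [BS], who treated pair interactions. We need interactions of every order, as well as two-sided bounds on marginals.

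**Lemma 5.** *If $\|f\|\le1/10$, then $Z_f(\tau)\ne0$ for every pinning $\tau$. If $\tau'$ extends $\tau$ by $s$ positions, then*
$$(2/3)^s\,\mathbb P(\tau'\mid\tau)\le\Big|\frac{Z_f(\tau')}{Z_f(\tau)}\Big|\le2^s\,\mathbb P(\tau'\mid\tau). \tag{6}$$

*Proof.* We induct on the number of free positions of $\tau$, simultaneously for all $f$ of norm at most $1/10$. With no free positions, $Z_f(\tau)$ is a single exponential. Note that (6) implies
$$|\langle g\rangle_{f,\tau}|\le2^s\sup|g|\quad\text{if $g$ depends on at most $s$ free positions.} \tag{7}$$

Let $i$ be free, and let $m$ be the number of free positions with its label. Let $x\ne y$ be unused target positions with that label. For each of the other $m-1$ free positions $j$ with that label, set
$$\tau_j=(\tau,\,i\mapsto x,\,j\mapsto y),\qquad\tau_j'=(\tau,\,i\mapsto y,\,j\mapsto x).$$

Fix $j$. Obtain $f'$ from $f$ by freezing argument $i$ at $y$ and argument $j$ at $x$ in every $f_S$. Then $Z_f(\tau'_j)=Z_{f'}(\tau_j)$. For $0\le u\le1$, the interaction $f^u=(1-u)f+uf'$ has norm at most $1/10$. By induction, $Z_{f^u}(\tau_j)\ne0$ and (7) applies to it.

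We have $f'_S=f_S$ unless $S$ meets $\{i,j\}$, and in that case $S$ contains at most $|S|-1$ positions that are free in $\tau_j$. Hence
$$\Big|\frac d{du}\log Z_{f^u}(\tau_j)\Big|\le\sum_{S\cap\{i,j\}\ne\emptyset}2^{|S|-1}\cdot2\sup|f_S|\le\frac15 .$$
Integrating gives $|Z_f(\tau_j')/Z_f(\tau_j)-1|\le e^{1/5}-1$.

Now
$$Z_f(\tau,i\mapsto x)=\sum_jZ_f(\tau_j),\qquad Z_f(\tau,i\mapsto y)=\sum_jZ_f(\tau_j').$$
By induction, $|Z_f(\tau_j)/Z_f(\tau,i\mapsto x)|\le2/(m-1)$. Therefore
$$\Big|\frac{Z_f(\tau,i\mapsto y)}{Z_f(\tau,i\mapsto x)}-1\Big|\le2(e^{1/5}-1)<\frac12.$$
This is also true for $y=x$, which covers the case $m=1$. Averaging over the $m$ values of $y$ gives
$$\Big|\frac{Z_f(\tau)}{m\,Z_f(\tau,i\mapsto x)}-1\Big|\le\frac12.$$
So $Z_f(\tau)\neq0$, and (6) holds for $s=1$. Multiplying successive ratios gives (6) in general. ∎

Let $\mathcal E$ consist of the singletons $\{i\}$ and the *edges* $\{i,i+1\}$. The next lemma uses the idea, from [AASV, CLV], that zero-freeness bounds sums of correlations.

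**Lemma 6.** *Let $\|f\|\le1/20$ and $G=\sum_{S\in\mathcal E}g_S(\pi|_S)$. For every pinning $\tau$,*
$$\big|\langle G^2\rangle_{f,\tau}-\langle G\rangle_{f,\tau}^2\big|\le800\sum_{S\in\mathcal E}\mathbb E\big(|g_S|^2\mid\tau\big).$$

*Proof.* Let $\xi,\eta$ range over the pinnings with domain in $\mathcal E$. Let $\mathbf 1_\xi$ be the indicator of $\pi\supseteq\xi$, and put
$$p_\xi=\mathbb E(\mathbf 1_\xi\mid\tau),\qquad\Gamma_{\xi\eta}=\langle\mathbf 1_\xi\mathbf 1_\eta\rangle_{f,\tau}-\langle\mathbf 1_\xi\rangle_{f,\tau}\langle\mathbf 1_\eta\rangle_{f,\tau}.$$

Fix $\xi$, and choose $u_\eta$ of modulus one with $u_\eta\Gamma_{\xi\eta}=|\Gamma_{\xi\eta}|$. The function $\sum_\eta u_\eta\mathbf 1_\eta$ equals $H_u$ for an interaction $u$ with $\|u\|\le2+4+4=10$.

By Lemma 5, the function $s\mapsto\langle\mathbf 1_\xi\rangle_{f+su,\tau}$ is holomorphic on $|s|\le1/200$ and bounded there by $4p_\xi$. Its derivative at zero is $\sum_\eta|\Gamma_{\xi\eta}|$. Cauchy's estimate gives $\sum_\eta|\Gamma_{\xi\eta}|\le800p_\xi$.

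Write $G=\sum_\xi g_\xi\mathbf 1_\xi$, where $g_\xi=g_S(\xi)$ if $\xi$ has domain $S$. Since $\Gamma$ is symmetric,
$$\Big|\sum_{\xi,\eta}\Gamma_{\xi\eta}g_\xi g_\eta\Big|\le\sum_{\xi,\eta}|\Gamma_{\xi\eta}|\,\frac{|g_\xi|^2+|g_\eta|^2}2\le800\sum_\xi p_\xi|g_\xi|^2.\qquad∎$$

## 4. A representation of $W$ without cancellation

Applied to $W=\sum X_i$, Lemma 6 gives a bound of order $n$. This can be far larger than $\sigma^2$, because the $X_i$ may cancel. The next lemma removes the cancellation. It is the reason that $n$ does not appear in Theorem 2.

**Lemma 7.** *There are real functions $g_S$ such that*
$$W-\mu=\sum_{S\in\mathcal E}g_S(\pi|_S)\ \text{ on }\Omega,\qquad\sum_{S\in\mathcal E}\mathbb Eg_S^2\le6\sigma^2.$$

*Proof.* To *doubly centre* a matrix is to subtract its row and column means and add back its overall mean. Let $q_{\alpha\beta}$ be the double centring of the matrix $\frac12\operatorname{sgn}(x-y)$ on $J_\alpha\times J_\beta$. Its row and column sums vanish, and $q_{\beta\alpha}(y,x)=-q_{\alpha\beta}(x,y)$. Put
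$$Y_i=q_{D(i),D(i+1)}(\pi(i),\pi(i+1)).$$

Then $X_i-Y_i$ is a function of $\pi(i)$ plus a function of $\pi(i+1)$. So $W=\sum_i\ell_i(\pi(i))+\sum_iY_i$ for some functions $\ell_i$. Doubly centre each matrix $(\ell_i(x))_{i\in I_\alpha,\,x\in J_\alpha}$. This changes $\sum_i\ell_i(\pi(i))$ only by a constant, because $\pi$ maps $I_\alpha$ bijectively onto $J_\alpha$.

Let $L_\alpha=\sum_{i\in I_\alpha}\ell_i(\pi(i))$. Let $Q_{\alpha\beta}$ be the sum of the $Y_i$ over the edges whose two labels are $\alpha,\beta$ in either order. All these variables have mean zero, so
$$W-\mu=\sum_\alpha L_\alpha+\sum_{\alpha\le\beta}Q_{\alpha\beta}. \tag{8}$$

*Orthogonality.* The restrictions $\pi|_{I_\alpha}$ are independent. For $\alpha\ne\beta$, averaging $Q_{\alpha\beta}$ over either of its two restrictions gives zero. Every other summand of (8) is independent of at least one of those two restrictions, so it is orthogonal to $Q_{\alpha\beta}$.

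For an edge $\{i,i+1\}\subseteq I_\alpha$, we have $\mathbb E(Y_i\mid\pi(j))=0$ for every $j$. If $j\in\{i,i+1\}$ this follows from the vanishing row and column sums, and otherwise from antisymmetry. So $Q_{\alpha\alpha}$ is orthogonal to $L_\alpha$. The remaining pairs of summands are independent. Hence
$$\sigma^2=\sum_\alpha\mathbb EL_\alpha^2+\sum_{\alpha\le\beta}\mathbb EQ_{\alpha\beta}^2. \tag{9}$$
We compare each term with the sum of the second moments of its constituents. Write $m=n_\alpha$.

*The term $L_\alpha$.* If $m=1$, its matrix is zero. Otherwise Hoeffding's variance formula [Ho] gives
$$\mathbb EL_\alpha^2=\frac1{m-1}\sum_{i,x}\ell_i(x)^2\ge\sum_{i\in I_\alpha}\mathbb E\,\ell_i(\pi(i))^2.$$

*The term $Q_{\alpha\alpha}$.* For disjoint edges inside $I_\alpha$, exchanging $\pi(i)$ and $\pi(i+1)$ shows that $\mathbb EY_iY_j=0$. For consecutive edges inside $I_\alpha$,
$$\mathbb E(Y_{i+1}\mid\pi(i)=x,\ \pi(i+1)=y)=\frac1{m-2}\sum_{w\ne x,y}q_{\alpha\alpha}(y,w)=\frac{q_{\alpha\alpha}(x,y)}{m-2},$$
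so $\mathbb EY_iY_{i+1}\ge0$. Thus $\mathbb EQ_{\alpha\alpha}^2$ is at least the sum of the corresponding $\mathbb EY_i^2$.

*The term $Q_{\alpha\beta}$ with $\alpha\neq\beta$.* Let $m'=n_\beta$ and $q=q_{\alpha\beta}$. We may assume $m,m'\ge2$, since otherwise $q=0$. Write
$$Q_{\alpha\beta}=\sum_{i\in I_\alpha,\,j\in I_\beta}s_{ij}\,q(\pi(i),\pi(j)),\qquad s_{ij}=\mathbf 1\{j=i+1\}-\mathbf 1\{j=i-1\}.$$
Let $k$ be the number of nonzero entries of $s$, and let $v=\mathbb E\,q(\pi(i),\pi(j))^2$. The constituents have total second moment $kv$.

Since the row and column sums of $q$ vanish,
$$\mathbb E\big[q(\pi(i),\pi(j))\,q(\pi(i'),\pi(j'))\big]=v\,\frac{m\delta_{ii'}-1}{m-1}\cdot\frac{m'\delta_{jj'}-1}{m'-1}.$$
If $s^\circ$ is the double centring of $s$, it follows that
$$\mathbb EQ_{\alpha\beta}^2=v\,\frac{mm'}{(m-1)(m'-1)}\sum_{i,j}(s^\circ_{ij})^2.$$
Each row or column of $s$ has at most one $1$ and at most one $-1$. So the squared row sums total at most $k$, as do the squared column sums. Consequently
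$$\sum_{i,j}(s^\circ_{ij})^2\ge k\Big(1-\frac1m-\frac1{m'}\Big).$$
This gives $\mathbb EQ_{\alpha\beta}^2\ge kv/6$ unless $m=m'=2$.

If $m=m'=2$, number the rows and columns $1,2$. Then $\mathbb EQ_{\alpha\beta}^2=v(s_{11}-s_{12}-s_{21}+s_{22})^2$. Either this is at least $v\ge kv/4$, or $Q_{\alpha\beta}$ is identically zero. In the latter case we delete its constituents from (8).

Take the $g_S$ to be the $\ell_i$ and the remaining $Y_i$. The lemma follows from (9). ∎

Let $\Lambda(t)=\log\mathbb Ee^{tW}$. Up to an additive constant, $tW$ is given by the interaction $f_{\{i,i+1\}}=t(X_i-\frac12)$, whose norm is at most $4|t|$. By Lemma 5, $\Lambda$ is holomorphic on $|t|\le1/40$. Lemmas 6 and 7 give
$$|\Lambda''(t)|\le4800\,\sigma^2\qquad(t\in\mathbb C,\ |t|\le1/80). \tag{10}$$

## 5. Proof of Theorem 2

For real $t$, let $\mathbb P_t$ be the probability measure on $\Omega$ proportional to $e^{tW}$. We first bound its characteristic function at all frequencies. We use the classical device of conditioning until a sum of independent variables remains (compare [DT]).

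**Lemma 8.** *For real $|t|\le1/80$ and real $\theta$,*
$$|\mathbb E_te^{\mathrm i\theta W}|\le\exp\big(-c\sigma^2\sin^2\theta-cV_1\sin^2(\theta/2)\big).$$

*Proof.* First, $|\Delta_{ij}|\le2$. Changing one entry between fixed neighbours changes the number of descents by at most one, which settles nonadjacent $i,j$. If $j=i+1$, the middle comparison changes by one, and the two outer comparisons can change only in the opposite direction.

The spectral gap for random transpositions [DS] states that, for a uniform $\rho\in S_m$,
$$\operatorname{Var}g(\rho)\le\frac1{2m}\sum_{i<j}\mathbb E\big(g(\rho\circ(i\,j))-g(\rho)\big)^2.$$
Applying this to each label, and tensorizing by the Efron–Stein inequality, gives
$$\sigma^2\le\tfrac12(V_1+4V_2). \tag{11}$$

Fix $r\in\{1,2\}$, and give each pair $e\subseteq I_\alpha$ the weight $\mathbb P(|\Delta_e|=r)$. The complete graph on $I_\alpha$ is a union of $n_\alpha$ matchings. Choosing the heaviest one for each label gives disjoint pairs of total weight at least $V_r$.

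Say that two of these pairs conflict if a position in one is adjacent to a position in the other. The conflict graph has maximum degree at most four, so it is 5-colourable. Hence there is a conflict-free family $\mathcal M$ such that
$$R=\#\{e\in\mathcal M:|\Delta_e|=r\}\quad\text{satisfies}\quad\mathbb ER\ge V_r/5.$$

The exchange at $e\in\mathcal M$ negates $\Delta_e$ and preserves $\Delta_{e'}$ for every other $e'\in\mathcal M$. So on each orbit of the group generated by these exchanges, $R$ is constant and
$$W=W(\pi_0)+\sum_{e\in\mathcal M}\epsilon_e\Delta_e(\pi_0),\qquad\epsilon_e\in\{0,1\},$$
where $\pi_0$ is a base point of the orbit.

Under $\mathbb P_t$, conditionally on the orbit, the $\epsilon_e$ are independent Bernoulli variables. Their parameters satisfy $p_e(1-p_e)\ge1/8$. We also have $|1-p+pe^{\mathrm ix}|^2=1-4p(1-p)\sin^2(x/2)$. Therefore
$$|\mathbb E_te^{\mathrm i\theta W}|\le\mathbb E_te^{-R\sin^2(r\theta/2)/4}\le\mathbb E_te^{-sR},\qquad s=\frac{\sin^2(r\theta/2)}{4000}.$$

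Each indicator in $R$ depends on at most six positions, and each position is used by at most three indicators. So for $0\le u\le s$, the function $tW-uR$ is given, up to a constant, by an interaction of norm at most
$$\frac1{20}+\frac{3\cdot2^6}{4000}<\frac1{10}.$$
By the lower bound in (6), the mean of $R$ under the corresponding measure is at least $(2/3)^6\,\mathbb ER$. This mean equals $-\frac d{du}\log\mathbb E_te^{-uR}$. Integrating over $u\in[0,s]$ gives
$$|\mathbb E_te^{\mathrm i\theta W}|\le\exp\big(-cV_r\sin^2(r\theta/2)\big).$$
Take the geometric mean of the bounds for $r=1$ and $r=2$. Then use (11) and $\sin^2\theta\le4\sin^2(\theta/2)$. ∎

### Small frequencies

By (10) and Cauchy's estimate, there is an absolute $\delta\in(0,1/320]$ such that
$$|\Lambda'''(t)|\le C\sigma^2,\qquad|\Lambda''(t)-\sigma^2|\le\sigma^2/2\qquad(t\in\mathbb C,\ |t|\le2\delta). \tag{12}$$
For real $|t|\le\delta$, put $\sigma_t^2=\Lambda''(t)$ and $\psi_t(\theta)=\mathbb E_te^{\mathrm i\theta(W-\Lambda'(t))}$. For real $|\theta|\le\delta$,
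$$\log\psi_t(\theta)=-\theta^2\int_0^1(1-u)\,\Lambda''(t+\mathrm iu\theta)\,du.$$
Both this number and $-\sigma_t^2\theta^2/2$ have real part at most $-\sigma^2\theta^2/4$, and they differ by $O(\sigma^2|\theta|^3)$. Hence
$$\big|\psi_t(\theta)-e^{-\sigma_t^2\theta^2/2}\big|\le C\sigma^2|\theta|^3e^{-\sigma^2\theta^2/4}\qquad(|\theta|\le\delta). \tag{13}$$

### Proof of part (a)

Apply Esseen's smoothing inequality [Fe, §XVI.3] and (13) with $t=0$. The left side of (2) is at most
$$C\int_{-\delta}^{\delta}\frac{|\psi_0(\theta)-e^{-\sigma^2\theta^2/2}|}{|\theta|}\,d\theta+\frac C{\delta\sigma}=O(1/\sigma).$$

For the lower bound, let $\sigma\ge1$. By Chebyshev's inequality, mass at least $3/4$ lies on at most $4\sigma+1\le5\sigma$ integers. So some atom has mass at least $3/(20\sigma)$. The distance to a continuous distribution function is at least half of this.

### Proof of part (b)

Assume $|z|\le\delta\sigma/2$. By (12), there is a real $t$ with $\Lambda'(t)=d$ and $|t|\le2|z|/\sigma\le\delta$. Fourier inversion gives
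$$\mathbb P_t(W=d)=\frac1{2\pi}\int_{-\pi}^\pi\psi_t(\theta)\,d\theta,$$
$$\tfrac12\,\mathbb P_t(W\in\{d,d+1\})=\frac1{2\pi}\int_{-\pi}^\pi\psi_t(\theta)\,\frac{1+e^{-\mathrm i\theta}}2\,d\theta.$$
By (13) and $(1+e^{-\mathrm i\theta})/2=1+O(|\theta|)$, the range $|\theta|\le\delta$ contributes
$$\frac{1+O(1/\sigma)}{\sqrt{2\pi}\,\sigma_t}$$
to each expression.

On the remaining range, put $u=\pi-|\theta|$. There $|\sin\theta|\ge cu$ and $|1+e^{-\mathrm i\theta}|\le u$. By Lemma 8, the remaining contributions to the two expressions are bounded, respectively, by
$$Ce^{-cV_1}\int_0^\infty e^{-c\sigma^2u^2}du=O\big(e^{-cV_1}/\sigma\big),\qquad C\int_0^\infty ue^{-c\sigma^2u^2}du=O(\sigma^{-2}).$$

It remains to undo the tilt, using $\mathbb P(W=j)=e^{\Lambda(t)-tj}\,\mathbb P_t(W=j)$. By (12), $z=\sigma t+O(\sigma t^2)$, and therefore
$$\Lambda(t)-td=-\frac{z^2}2+\frac{(z-\sigma t)^2}2+O(\sigma^2|t|^3)=-\frac{z^2}2+O\Big(\frac{|z|^3}\sigma\Big).$$
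The ratio $\sigma_t/\sigma$, and the extra factor $e^{-t}$ for $j=d+1$, are both $e^{O(|z|/\sigma)}$. Since $|z|\le1+|z|^3$, formulas (3) and (4) follow when $\sigma\ge C$. ∎

**Example: cyclic dealing.** Let $D'=(1,2,\dots,h)^m$ with $m\ge12$, and let $D$ be any rearrangement. We show that $V_1\ge cn$ and $\sigma^2\ge cn$.

Split the $m$ rounds of $D'$ into four consecutive groups, each of at least $\lfloor m/4\rfloor$ rounds. Take interior positions $i,j\in I_\alpha$ with $|i-j|\ge3$. With probability at least $c$, the values $\pi(i-1),\pi(j-1),\pi(j+1)$ lie in the first group, while $\pi(i),\pi(i+1),\pi(j)$ lie in the second, third and fourth groups respectively. On this event $\Delta_{ij}=1$.

Each label has at least $cm^2$ such pairs, so $V_1\ge cn$. Letting $\theta\to0$ in Lemma 8 with $t=0$ gives $\sigma^2\ge cV_1$. Thus (4) gives asymptotics for single coefficients, uniformly over all source decks.

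## 6. Proof of Theorem 3

Put
$$w_z(d)=\prod_{j=0}^{n-1}\big(1+(j-d)z\big),\qquad F(z)=\mathbb E\,w_z(W).$$
As in [CH], formula (1) can be written
$$P_a=\frac{|\Omega|}{n!}\,F(1/a),\qquad|\Omega|=\prod_\alpha n_\alpha!.$$
So it suffices to approximate $F(1/a)$.

**Lemma 9.** *For complex $|z|\le1/(200n)$, the function $w_z(W)$ is a nonzero constant times $e^{H_f}$ for an interaction with $\|f\|\le1/10$. In particular, $F(z)\ne0$. If $|z|\le1/(400n)$, then $\|f\|\le1/20$.*

*Proof.* Let $b_j=z/(1+jz)$, so that $|b_j|\le2|z|$. Then
$$w_z(W)=\prod_j(1+jz)\cdot\exp\Big(-\sum_{k\ge1}\frac{\sum_jb_j^k}k\,W^k\Big).$$
Expand $W^k=\sum X_{i_1}\cdots X_{i_k}$. Each term depends on at most $2k$ positions, and at most $2kn^{k-1}$ terms involve a given position. So the exponent is $H_f$ for an interaction with
$$\|f\|\le\sum_{k\ge1}\frac{n(2|z|)^k}k\cdot2kn^{k-1}\cdot4^k=2\sum_{k\ge1}(8n|z|)^k.$$
In the two stated ranges this is at most $1/12$ and $2/49$ respectively. Nonvanishing follows from Lemma 5. ∎

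### The randomized algorithm

For $n\le1200$, enumerate $\Omega$. Otherwise, for real $0\le z\le1/a$, let $\nu=\nu_z$ be the probability measure proportional to $w_z(W)$.

Consider the Markov chain that chooses a uniformly random set of 1200 positions and resamples $\pi$ there from the conditional law under $\nu$. We bound its spectral gap by the local-to-global argument of [AL, ALO], which we include in full.

Fix $G:\Omega\to\mathbb R$ and a pinning $\tau$. For each free position $i$, put
$$g_i=\nu(G\mid\tau,\pi(i))-\nu(G\mid\tau),\qquad\text{and let}\quad b(\tau)=\sum_i\nu(g_i^2\mid\tau).$$
By Lemmas 6 and 9 and the lower bound in (6),
$$\operatorname{Var}_\nu\Big(\sum_ig_i\,\Big|\,\tau\Big)\le800\sum_i\mathbb E(g_i^2\mid\tau)\le1200\,b(\tau).$$
Also $b(\tau)=\operatorname{Cov}_\nu(G,\sum_ig_i\mid\tau)$. The Cauchy–Schwarz inequality now gives
$$b(\tau)\le1200\operatorname{Var}_\nu(G\mid\tau).$$

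Draw $\pi$ from $\nu$, and let $\tau$ be its restriction to the complement of a uniformly random $k$-set. Let $v_k$ be the mean of $\operatorname{Var}_\nu(G\mid\tau)$. By the law of total variance, $v_k-v_{k-1}$ is the mean of $b(\tau)/k$. So $v_{k-1}\ge(1-1200/k)\,v_k$, and iterating gives
$$v_{1200}\ge\binom n{1200}^{-1}\operatorname{Var}_\nu G.$$

The left side is the Dirichlet form of the chain, so its spectral gap is at least $n^{-1200}$. The transition operator is an average of orthogonal projections in $L^2(\nu)$, so it is reversible with nonnegative spectrum. Moreover $\min_\pi\nu(\pi)\ge2^{-n}/n!$. The standard spectral bound on mixing [LP, Chapter 12] shows that $\nu$ can be sampled within total variation distance $\eta$ in a number of steps polynomial in $n$ and $\log(1/\eta)$.

We finish with the usual reduction from counting to sampling [JVV]. Put $z_j=j/(an)$ for $0\le j\le n$. Since $F(0)=1$,
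$$F(1/a)=\prod_{j=0}^{n-1}\nu_{z_j}\Big(\frac{w_{z_{j+1}}(W)}{w_{z_j}(W)}\Big).$$
On $[0,1/a]$ we have $|\partial_z\log w_z(W)|\le2n^2$, so each ratio lies in $[1/2,2]$. Polynomially many independent approximate samples therefore estimate every factor within relative error $\varepsilon/(2n)$, with total failure probability at most $1/4$. This proves (a).

### The deterministic algorithm

We use Barvinok's Taylor method (see [BS, §2]). As in Patel and Regts [PR], polynomial time comes from computing the $k$th coefficient in time singly exponential in $k$.

The polynomial $F$ has degree at most $n$ and satisfies $F(0)=1$. By Lemma 9, all its roots have modulus at least $2/a$. Factoring $F$ shows that the degree-$K$ Taylor polynomial of $\log F$ has error at most $n2^{-K}$ at $1/a$. So it suffices to compute the coefficients of $F$ up to degree $K=O(\log(n/\varepsilon))$.

The coefficient of $z^k$ in $w_z(d)$ is an efficiently computable polynomial in $d$ of degree at most $k$. It therefore suffices to compute, for $k\le K$,
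$$\mathbb E\binom Wk=\sum_{E\subseteq[n-1],\ |E|=k}\mathbb P(X_i=1\text{ for all }i\in E).$$

The edges indexed by $E$ form vertex-disjoint paths. Reading their labels from left to right gives a list of words $(u_1,\dots,u_r)$, each of length at least two, with total length $k+r\le2k$. There are $(2h)^{O(k)}$ possible lists. For each list we compute two quantities.

1. *The number of sets $E$ that produce the list.* This is the number of ways to place $u_1,\dots,u_r$, in order, as disjoint factors of $D$. A dynamic program over prefixes of $D$ and of the list computes it in polynomial time.

2. *Their common probability.* Suppose that label $\alpha$ occurs $k_\alpha\le n_\alpha$ times in the list. Count the label-preserving injections from the letters of the list to positions of $D'$ that decrease along each word. The probability is this count divided by $\prod_\alpha n_\alpha!/(n_\alpha-k_\alpha)!$. To find the count, scan $D'$ from right to left, recording how long a prefix of each word has been placed. This dynamic program has at most $4^k$ states at each position.

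The total time is $(2h)^{O(K)}\operatorname{poly}(n,\log a)$. This proves (b). ∎

**Corollary 10.** *Fix either the source deck, as in blackjack, or the target dealing pattern, as in bridge. For $a\ge400n$, the total variation distance from uniform after an $a$-shuffle can be estimated within additive error $\varepsilon$ in randomized time polynomial in $n$, $1/\varepsilon$ and $\log a$.*

*Proof.* There are $n!/|\Omega|$ possible arrangements of the other deck. So the distance is the mean of $(1-F(1/a))^+\in[0,1]$ over a uniformly random arrangement. Average over $O(\varepsilon^{-2})$ arrangements. Evaluate each by Theorem 3(a), taking medians of repeated runs to reduce the failure probability. ∎
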